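\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\condS}{\textup{(S)}}
\newcommand{\condR}[1]{\textup{(R$_{#1}$)}}
\newcommand{\condA}[1]{\textup{(A$_{#1}$)}}

\title{The normal structure of finite rational groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the number of linear characters of a finite rational group
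controls its normal structure. If $G$ is rational and $|G:G'|=2^r$, then,
modulo a normal subgroup of absolutely bounded generalized Fitting height,
$G$ has a normal series of length $2r+1$ whose factors are alternately
$2$-groups and direct products of alternating groups. In particular, $G$ has
generalized Fitting height at most $2r+O(1)$, and the coefficient $2$ is best
possible. As an application, we reduce the analogue of the restricted Burnside
problem for rational groups to the prime $2$.
\end{abstract}

\section{Introduction}

A finite group $G$ is \emph{rational} if all its complex characters take
rational values or, what is the same, if any two generators of a cyclic
subgroup of $G$ are conjugate. The composition factors of these groups are now
known. By Feit and Seitz \cite{FS}, the nonabelian ones are alternating or lie in
\[
 \mathcal E=\{\mathrm{PSp}_4(3),\ \mathrm{Sp}_6(2),\ \mathrm O_8^+(2),\
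 \mathrm{PSL}_3(4),\ \mathrm{PSU}_4(3)\}.
\]
After work of Gow \cite{Gow} and Thompson \cite{Th}, Guo, Liu and Xiong
\cite{GLX} showed that the abelian ones have order $2$, $3$ or $5$.

Much less is known about the way in which these factors fit together. For
solvable rational groups, Heged\H us \cite{He} proved that the Sylow
$5$-subgroup is normal and elementary abelian. Tent \cite{Te} bounded the
$2$-length of a solvable group by the base $2$ logarithm of its number of
rational irreducible characters of odd degree. The standard examples of
rational groups with a long normal series are the iterated wreath products
$S_{k_1}\wr\cdots\wr S_{k_r}$, where each symmetric group contributes one sign
character. We show that, above a part of bounded height, every rational group
has a series of the same shape, with one sign character for each step.

Write $F_i^*(G)$ for the terms of the generalized Fitting series of $G$, and
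$h^*(G)$ for its length. For solvable $G$ this is the Fitting height. An
\emph{alternating product} is a direct product, possibly trivial, of groups
$A_k$ with $k=3$ or $k\ge5$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. If $G$ is a
finite rational group and $|G:G'|=2^r$, then $G$ has a normal series
\[
 F_c^*(G)=G_0\le G_1\le\cdots\le G_{2r+1}=G
\]
in which $G_i/G_{i-1}$ is a $2$-group for odd $i$ and an alternating product
for even $i$. In particular,
\[
 h^*(G)\le 2r+c+1 .
\]
\end{theorem}

Thus $C_5$ and the groups in $\mathcal E$ occur only within $F_c^*(G)$, perfect
rational groups have bounded height, and a $d$-generator rational group has
height at most $2d+c+1$.

The bound is sharp up to the additive constant. Indeed, the $r$-fold iterated
wreath product of $S_3$ is rational, with abelianization of order $2^r$ and
Fitting height $2r$. Moreover, $\mathbb Q$ cannot be replaced by an arbitrary
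number field. The iterated wreath products of $A_5$ are perfect and of unbounded
height, and their character values lie in $\mathbb Q(e^{2\pi i/15})$.

Bounds on the height are the first step in the Hall--Higman reduction \cite{HH}
of the restricted Burnside problem. Theorem~\ref{thm:main} leads to a reduction
in which rationality takes the place of bounded exponent. We call a profinite
group rational if its finite continuous quotients are rational.

\begin{theorem}\label{thm:burnside}
Every infinite finitely generated rational profinite group has an open subgroup
with an infinite pro-$2$ quotient.
\end{theorem}

\begin{corollary}\label{cor:burnside}
For all $d$ and $e$, there are only finitely many $d$-generator finite rational
groups whose Sylow $2$-subgroups have exponent at most $e$ or derived length at
most $e$.
\end{corollary}

We do not decide whether an infinite finitely generated rational pro-$2$ group
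exists; see Jaikin-Zapirain and Tent \cite{JT} for related finiteness problems
on $2$-groups. We also make no attempt to compute $c$.

Our proof studies permutation actions of $G$ in which elements remain rational
in the stabilizers of colorings. Conditions of this kind arise when one asks
which wreath products are rational; compare \cite{Kl}. With enough colors, an
element $w$ of order $3$ and small support is inverted by an element that
preserves every cycle of $w$. Such an element acts like a reflection, and its
determinant gives a new sign character. It then remains to show that these
actions see all of $G$ apart from a subgroup of bounded height.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:conditions} introduces the coloring conditions, and
Section~\ref{sec:primitive} treats primitive groups that satisfy them.
Section~\ref{sec:cycles} constructs the cycle-preserving elements, from which
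Section~\ref{sec:signs} obtains sign characters. Section~\ref{sec:refinement}
shows how to increase the number of colors. Sections~\ref{sec:linear}
and~\ref{sec:kernel} bound the common kernel of the actions. The main theorems
are proved in Section~\ref{sec:proofs}.

\medskip
\noindent\textbf{Notation.}
Groups are finite unless they are called profinite, and they act on the right.
\emph{Bounded} means bounded by an absolute constant, unless parameters are
named. If $P$ acts on $Y$, then $P^Y$ is the induced permutation group, and
$P_A$ is the setwise stabilizer of $A\subseteq Y$. Fixed points count as cycles.
An element is \emph{rational in} $H$ if it is $H$-conjugate to every generator
of the cyclic group that it generates. A \emph{homology} is a diagonalizable
linear map $t$ such that $t-1$ has rank one, and its \emph{roots} are the nonzero
vectors in the image of $t-1$.

\section{Coloring conditions}\label{sec:conditions}

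We shall use the following results, all of which depend on the classification
of finite simple groups.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item The composition factors of rational groups are as described above
\cite{FS,Th,GLX}. In particular, the nonabelian ones have order divisible by $30$.
\item A primitive group of degree $n$ that does not contain $A_n$ has order less
than $50n^{\sqrt n}$. A permutation group of degree $n$ with no composition
factor $A_k$ for $k>e$, where $e\ge4$, has order at most $(e!)^{(n-1)/(e-1)}$
\cite{Ma}.
\item A transitive group $P$ of degree $n>1$ admits a coloring with at most
$48|P|^{1/n}$ colors whose stabilizer is trivial \cite[Theorem~1.2]{DHM}.
\item If a nonidentity element of a primitive group $L$ of degree $n$ fixes more
than $4n/7$ points, then $A_k^l\le L\le S_k\wr S_l$ acts on $\Gamma^l$, where
$\Gamma$ is the set of $j$-subsets of a $k$-set, $k\ge5$ and $1\le j<k/2$
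\cite{GM}.
\end{enumerate}

Let $\T_r$ be the class of groups with a normal series of length $2r+1$ whose
factors, starting from the bottom, are alternately $2$-groups and alternating
products. This class is closed under quotients and is contained in $\T_{r+1}$.
For $K\in\T_1$ one may use the characteristic series
$1\le O_2(K)\le O^2(K)O_2(K)\le K$.

\begin{lemma}\label{lem:subdirect}
Suppose that $K\le L_1\times\cdots\times L_t$ projects onto a normal subgroup of
each $L_i$. Then $h^*(K)\le\max h^*(L_i)$. If every $L_i$ lies in $\T_r$, then so
does $K$.
\end{lemma}

\begin{proof}
The first assertion is standard. For the second, intersect $K$ with the products
of corresponding terms of the series of the $L_i$. Each resulting factor is a
subdirect product of subnormal subgroups of the corresponding factors of the
$L_i$. Subnormal subgroups and subdirect products of alternating products are
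alternating products.
\end{proof}

For $P\le\Sym(X)$, a prime $p$ and an integer $m\ge2$, we consider two conditions.
\begin{itemize}[leftmargin=4.5em]
\item[\condS] The stabilizer in $P$ of every subset of $X$ is a rational group.
\item[\condR{p,m}] If a $p$-element of $P$ preserves a coloring of $X$ with at
most $m$ colors, then it is rational in the stabilizer of that coloring.
\end{itemize}
Condition \condS\ implies that $P$ is rational and satisfies \condR{p,2} for all
$p$. It also passes to the group induced on each orbit.

\begin{lemma}\label{lem:inherit}
If a transitive group $P$ satisfies one of these conditions, then so do the
group induced on any block system and the group $P_\Delta^\Delta$ induced on any
block $\Delta$.
\end{lemma}

\begin{proof}
A coloring of a block system pulls back to $X$. Given a coloring $f$ of $\Delta$,
choose a color $i$ such that $f$ is not constantly $i$, and give the color $i$ to
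all points outside $\Delta$. The stabilizer of the extended coloring then
preserves $\Delta$. In both cases the stabilizer in $P$ maps onto the required
stabilizer, and $p$-elements lift to $p$-elements.
\end{proof}

For a transitive group $P$, choose a maximal chain of block systems
\begin{equation}\label{eq:chain}
 X=X_0\to X_1\to\cdots\to X_\ell,\qquad |X_\ell|=1 .
\end{equation}
Let $K_i$ be the kernel of $P$ on $X_i$. The \emph{primitive component} $L_i$ is
the group induced on a fiber of $X_{i-1}\to X_i$ by its stabilizer. If
$R\unlhd P$, then $(R\cap K_i)/(R\cap K_{i-1})$ embeds in a direct power of $L_i$
with normal projections.

\section{Primitive components}\label{sec:primitive}

Put $\eps=1/200$. For $p\le5$, a permutation group $L$ of degree $n$ satisfies
\condA{p} if the following holds. For each $p$-element $g\in L$ of order at most
$5$ and each $e$ prime to $p$, there is $h\in L$ such that $g^h=g^e$ and the
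cycles of $g$ not preserved by $h$ cover at most $\eps n$ points.

The first lemma uses a counting argument in the manner of \cite{CNS}.

\begin{lemma}\label{lem:approx}
There is a constant $n_0\ge5$ such that, for $p\le5$, a primitive group $L$ of
degree $n$ satisfies \condA{p} in each of the following cases:
\begin{enumerate}
\item $n\ge n_0$, the group $L$ does not contain $A_n$, and \condR{p,2} holds;
\item $n<n_0$ and \condR{p,n_0} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), give each cycle of $g$ its own color. In case (1), let $g$ have
$\gamma$ cycles. Each of the $2^\gamma$ unions of cycles is stabilized by some
$h$ with $g^h=g^e$. If $h$ moves $\mu$ cycles, it stabilizes at most
$2^{\gamma-\mu/2}$ of these unions. Hence one such $h$ moves at most $2\log_2|L|$
cycles. They cover at most $10\log_2|L|$ points, and by (C2) this is at most
$\eps n$ for large $n$.
\end{proof}

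In what follows, note that $2$ is a primitive root modulo both $3$ and $5$.

\begin{lemma}\label{lem:affine}
Let $p\in\{3,5\}$, and let $L=V\rtimes L_0$ be an affine primitive group in
characteristic $s$ that satisfies \condA{p}. If $p$ divides $|L|$, then one of
the following holds:
\begin{enumerate}
\item $s=p$ and $L_0$ is a $p'$-group;
\item $p=3$, $s=2$, a Sylow $3$-subgroup of $L$ has order $3$, and
$\dim[V,g]=2$ for every $g$ of order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L_0$ is a $p'$-group, then (1) holds. So let $g\in L_0$ have order $p$, and
take $h$ as in \condA{p} with $g^h=g^2$. The $p$ nonidentity elements $hg^i$ are
conjugate under $\langle g\rangle$. Their sets of fixed points $F_i$ cover at
least $(1-\eps)|V|$ points. They are therefore affine subspaces of a common
codimension $a\ge1$ with $s^a\le p$.

Suppose that $s=p$, so that the $F_i$ are hyperplanes. Two hyperplanes that meet
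share at least $|V|/p^2>\eps|V|$ points. Hence the $F_i$ partition $V$. But $g$
fixes $0$, so $0$ lies in all of them or in none. This is a contradiction.

Thus $s\ne p$. Over an algebraic closure, the linear part of $h$ cyclically
permutes the $p-1$ nontrivial eigenspaces of $g$. If they have dimension $\mu$,
then $a\ge(p-2)\mu$. This forces $p=3$, $s=2$ and $\mu=1$, so that
$\dim[V,g]=2$. Finally, any group of order $9$ acting faithfully on $V$ contains
an element $g$ of order $3$ with $\dim[V,g]\ge4$. Hence (2) holds.
\end{proof}

\begin{proposition}\label{prop:primitive}
Let $L$ be a primitive group of degree $n$ satisfying \condS. If $n<n_0$, assume
also \condR{p,n_0} for $p=2,3,5$. Then one of the following holds:
\begin{enumerate}
\item $L$ is a solvable $\{2,3\}$-group with elementary abelian Sylow
$3$-subgroups;
\item $A_k\le L\le S_k$ acts on $j$-subsets, where $k\ge5$ and $1\le j<k/2$.
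\end{enumerate}
In particular, $L\in\T_1$.
\end{proposition}

\begin{proof}
If $n\ge5$ and $L\ge A_n$, then (2) holds. Otherwise $L$ satisfies \condA{p} for
$p=2,3,5$. If $5\nmid|L|$, then $L$ is a solvable $\{2,3\}$-group by (C1), and
Lemma~\ref{lem:affine} gives (1). Such a group has $3$-length at most one, so it
lies in $\T_1$. We may therefore assume that $5$ divides $|L|$.

Suppose that no nonidentity element fixes more than $4n/7$ points. Let $g$ have
order $5$, and choose $h$ by \condA{5} with $g^h=g^2$. Then $h^4$ is trivial on
every $g$-cycle preserved by $h$, so $h$ has order $4$. Choose $h'$ inverting $h$
by \condA{2}. Let $\Omega$ be the union of the $g$-cycles preserved by both $h$
and $h'$. Then $|\Omega|\ge(1-6\eps)n$, so $B=\langle g,h,h'\rangle$ is faithful
on $\Omega$.

On each $5$-cycle in $\Omega$, the elements $g$ and $h$ generate a Frobenius
group of order $20$. This is a maximal subgroup of $S_5$, and $h$ is not real in
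it. Hence $B$ induces $S_5$ on the cycle. It follows that $B'$ is a direct
product of diagonally embedded copies of $A_5$. Since $h$ normalizes each copy,
it acts as one and the same odd permutation on all nontrivial orbits of that
copy. Some element of $hB'$ therefore acts as a transposition on every $5$-cycle
in $\Omega$. It fixes at least $\frac35(1-6\eps)n>4n/7$ points, a contradiction.

So $L$ is as in (C4), and it remains to exclude $l\ge2$. Let $y\in A_k$ be a
product of $\lfloor k/5\rfloor$ disjoint $5$-cycles. A random point of a random
$j$-subset is mapped by $y$ outside that subset with probability at least
$\frac59\cdot\frac12$. Thus $y$ moves at least a quarter of $\Gamma$. Let $y_i$
be the copy of $y$ in the $i$th factor, put $g=y_1\cdots y_l$, and choose $h$ by
\condA{5} with $g^h=g^2$. Then $y_1^h=y_a^2$ for some $a$. Choose $b\ne1$ with
$a\in\{1,b\}$.

Since $1/16>2\eps$, there is a point $\omega$ whose coordinates $1$ and $b$ are
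moved by $y$, and such that $h$ preserves the $g$-cycles of both $\omega$ and
$\omega^{y_1}$. Comparing the two sides of $\omega^{y_1h}=\omega^{hy_a^2}$, we
find that $g^ey_1y_a^{-2}$ fixes $\omega$ for some $e$. If $a=1$, the coordinates
$1$ and $b$ give $e-1\equiv e\equiv0\pmod5$. If $a=b$, they give
$e+1\equiv e-2\equiv0\pmod5$. Both are impossible.
\end{proof}

\section{Cycle-preserving conjugation}\label{sec:cycles}

Large alternating groups cannot be made rigid by a bounded number of colors. We
get around this by passing to the centralizer of a suitable $p$-element.

Fix $k_0>6$ so large that $A_{k_0}$ is not a section of a sporadic group or of
$\GL_{248}(\F)$ for any finite field $\F$. This is possible because the Sylow
subgroups of $\GL_{248}(\F)$ for primes other than the characteristic have
bounded sectional rank. Call a group \emph{tame} if $A_{k_0}$ is not one of its
sections. Tameness passes to subgroups, quotients and extensions.

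By (C2) and (C3), applied to each orbit, there is a constant $m_1$ such that
every tame permutation group admits a coloring with $m_1$ colors and trivial
stabilizer. For the rest of the paper we put
\[
 m=\max\{n_0,4m_1\}.
\]

\begin{lemma}\label{lem:simple-tame}
Let $p\in\{3,5\}$, let $S$ be a nonabelian simple group, and let
$\alpha\in\Aut(S)$ be a $p$-element. Then the coset $\alpha S$ contains a
$p$-element $\beta$ such that $C_S(\beta)$ is tame.
\end{lemma}

\begin{proof}
We may assume that $S$ is not tame. If $S=A_k$, then $\alpha$ is inner. Write
$k=\sum c_ip^i$ with $0\le c_i<p$, and let $\beta$ have $c_i$ cycles of length
$p^i$. Its centralizer is solvable.

Otherwise $S$ is classical of dimension $n>8$. Let $\mathbf G$ be the connected
group $\GL_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$, with a Steinberg endomorphism
$\sigma$ such that $S$ is the nonabelian composition factor of
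$\mathbf G^\sigma$. Since $p$ is odd, after replacing $\alpha$ by another
generator of $\langle\alpha\rangle$ we may assume that it is induced by a
$p$-element $g\tau$ of $\mathbf G^\sigma\rtimes\langle\tau\rangle$. Here $\tau$
is a Steinberg endomorphism with $\tau^e=\sigma$, and $e\ge1$ is a power of $p$.

Shintani descent \cite[Section~2.1]{Ha} provides, for each $y\in\mathbf G^\tau$,
an element $x\in\mathbf G^\sigma$ such that $(x\tau)^e$ is $\mathbf G$-conjugate
to $y$ and
\[
 C_{\mathbf G^\sigma}(x\tau)\cong C_{\mathbf G^\tau}(y).
\]
We claim that $y$ can be chosen to be a $p$-element with tame centralizer, and
with $\det y=\det((g\tau)^e)$ if $\mathbf G=\GL_n$.

If $p$ is the defining characteristic, take $y$ regular unipotent. Otherwise, let
$\mathbf G^\tau$ be a classical group over $\F_q$. Let $\Lambda\le\Z_p^\times$ be
generated by $q$ in the linear case, by $-q$ in the unitary case, and by $q$ and
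$-1$ in the remaining cases. There is a divisor $d$ of $p-1$ such that, for every
$i\ge0$, the group $\Lambda$ has an orbit of length $dp^i$ on the nontrivial
$p$-power roots of unity. This orbit is the spectrum of a $p$-element $y_i$ of a
classical group of the same family and of dimension $dp^i$ over $\F_q$. Write
\[
 n=n_1+\sum_i c_idp^i,\qquad 2\le n_1\le d+1,\quad 0\le c_i<p .
\]
Let $y$ be the orthogonal sum of $c_i$ copies of each $y_i$ and a block of
dimension $n_1$. Take the last block to be the identity or, if
$\mathbf G=\GL_n$, a diagonal $p$-element giving the required determinant. Every
eigenvalue of $y$ has multiplicity less than $2p$, so its centralizer is tame.
This proves the claim.

The corresponding element $x\tau$ is a $p$-element. Let $\beta$ be the
automorphism of $S$ that it induces. Then $C_S(\beta)$ is tame, since it differs
from a subgroup of $C_{\mathbf G^\sigma}(x\tau)$ only by abelian factors. In the
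symplectic and orthogonal cases, the elements of $\mathbf G^\sigma$ inducing
inner automorphisms form a subgroup of index at most $2$, so $\beta\in\alpha S$.
If $\mathbf G=\GL_n$, then $\det x/\det g$ has norm $1$ with respect to $\tau$.
By Hilbert's Theorem 90, which here is Lang's theorem for $\GL_1$, we can
conjugate $x\tau$ by an element of $\mathbf G^\sigma$ so that $\det x=\det g$.
Again $\beta\in\alpha S$.
\end{proof}

\begin{lemma}\label{lem:tame}
For $p\in\{3,5\}$, every finite group $M$ contains a $p$-element with tame
centralizer.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup. By induction there is a $p$-element $x$
such that $C_{M/N}(xN)$ is tame. It suffices to make $C_N(x)$ tame, so we may
assume that $N$ is a power of a nonabelian simple group $S$.

On a cycle of length $\ell$ of simple factors, $x^\ell$ induces a $p$-element
$\alpha\in\Aut(S)$. Multiplying $x$ by an element of one factor in the cycle, we
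can replace $\alpha$ by the element $\beta$ of Lemma~\ref{lem:simple-tame}. Do
this for every cycle. Then $C_N(x)$ is the product of the groups $C_S(\beta)$.
The new $x$ is a $p$-element, because some $x^{p^a}$ lies in $N$ and centralizes
$N$.
\end{proof}

The next proposition is the central step. Its proof compares the conjugating
elements for two $p$-elements that differ by $w$.

\begin{proposition}\label{prop:cycle}
Let $p\in\{3,5\}$, let $P\le\Sym(X)$ satisfy \condR{p,m}, and let $w\in P$ have
order $p$. Suppose that $w$ preserves a coloring with at most four colors whose
stabilizer $M$ normalizes $\langle w\rangle$ and stabilizes a nontrivial cycle
$Z$ of $w$. Then some $t\in P$ preserves every cycle of $w$ and satisfies
$w^t=w^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tame}, there is a $p$-element $x\in M$ whose image in
$M/\langle w\rangle$ has tame centralizer. It commutes with $w$, so it acts on
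$Z$ as a power of $w$. After multiplying $x$ by a power of $w$, we may assume
that it fixes $Z$ pointwise.

Let $g\in\{x,xw\}$. Then $N_M(\langle g\rangle)$ is tame. Color the cycles of $g$
with $m_1$ colors so that any element of this normalizer preserving the colors
preserves every cycle. Combine this with the given coloring and apply
\condR{p,m}. We obtain $h,h'\in M$ with
\[
 x^h=x^2,\qquad (xw)^{h'}=(xw)^2,
\]
where $h$ preserves every cycle of $x$ and $h'$ preserves every cycle of $xw$.
Restriction to $Z$ shows that $w^h=w$ and $w^{h'}=w^2$.

The group $M$ acts on the set $\bar X$ of cycles of $w$, and $x$ and $xw$ induce
the same permutation $\bar x$ of $\bar X$. On $\bar X$, the element $h^{-1}h'$
centralizes $\bar x$ and preserves each of its cycles. It therefore induces a
$p$-element. Hence $t=(h^{-1}h')^{p^a}$ is trivial on $\bar X$ for large $a$. As
$2^{p^a}\equiv2\pmod p$, we have $w^t=w^2$.
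\end{proof}

\section{Homologies and sign characters}\label{sec:signs}

\noindent\textbf{Assumptions.}
In this section $P$ is a nontrivial transitive group with a chain
\eqref{eq:chain}. We write $K=K_1$ and $L=L_1$, and \emph{block} means a member
of $X_1$.

\begin{proposition}\label{prop:homology}
Let $p\in\{3,5\}$. Suppose that $P$ satisfies \condR{p,m}, that $L$ is affine and
$p$-solvable, and that $p$ divides $|K|$. Put $W=O_{p',p}(K)/O_{p'}(K)$. Then $W$
is elementary abelian and $K/O_{p',p}(K)$ is a $p'$-group. Moreover, $W$ is
spanned by roots of homologies of determinant $2$ that are induced by elements
of $K$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:inherit} and~\ref{lem:approx}, the group $L$ is as in
Lemma~\ref{lem:affine}. So $K$ is $p$-solvable with an elementary abelian Sylow
$p$-subgroup $Q$. It has $p$-length one, and $Q$ maps isomorphically onto $W$.

For $1\ne w\in Q$, let $Z(w)$ consist of the elements of $K$ that act on each
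cycle of $w$ as a power of $w$. This is a $p$-group normalized by $Q$, so
$Z(w)\le Q$. Call $w$ an \emph{atom} if $Z(w)=\langle w\rangle$.

If $w$ is not an atom, then $Z(w)$ contains some $u\ne1$ with smaller support
than $w$. For a suitable $i$ the element $wu^i$ also has smaller support, and
$w=(wu^i)u^{-i}$. By induction on the support, $Q$ is generated by atoms.

Let $w$ be an atom. Mark one nontrivial cycle of $w$ in each block on which $w$
is nontrivial, and let $Z$ be one of the marked cycles. Use four colors for $Z$,
the other marked cycles, the remaining moved points, and the fixed points. If $g$
preserves this coloring, then on each block $w^g$ and $w$ have the same fixed
points and share the marked cycle.

These data determine a subgroup of order $p$ of $L$. In case (1) of
Lemma~\ref{lem:affine} the subgroup consists of translations, and the cycle gives
their direction. In case (2) the fixed points and the cycle give the
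decomposition $V=C_V(w)\oplus[V,w]$, and $\GL_2(2)$ has only one subgroup of
order $3$. Hence $w^g\in Z(w)=\langle w\rangle$.

Proposition~\ref{prop:cycle} now gives $t$ with $w^t=w^2$ that preserves every
cycle of $w$. In particular, $t\in K$. For $u\in Q$, the commutator $[u,t]$
centralizes $w$ and preserves its cycles, so it lies in $Z(w)=\langle w\rangle$.
Thus $t$ induces on $W$ a homology with root $w$ and determinant $2$.
\end{proof}

\begin{proposition}\label{prop:layers}
Suppose that $P$ satisfies \condS\ and \condR{p,m} for $p=2,3,5$. If
$|P:P'|=2^r$, then $P\in\T_r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inherit} and induction, $P/K\in\T_{r'}$, where $2^{r'}$ is the
order of the abelianization of $P/K$. If $K$ is a $2$-group, we are done. In any
case $K\in\T_1$, by Proposition~\ref{prop:primitive} and
Lemma~\ref{lem:subdirect}, and so $P\in\T_{r'+1}$. It therefore suffices to find
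a homomorphism $\delta:P\to\{\pm1\}$ that is nontrivial on $K$, assuming that $K$
is not a $2$-group.

If $L$ is solvable, then $3$ divides $|K|$. By Proposition~\ref{prop:homology},
the determinant of the action of $P$ on $W$ is such a homomorphism.

Now let $A_k\le L\le S_k$ act on $j$-subsets. The group $K'$ is a subdirect
product of copies of $A_k$, one for each block. Hence
$K'=T_1\times\cdots\times T_u$, where the $T_i\cong A_k$ are diagonal subgroups
moving disjoint sets of blocks. Choose a homomorphism
$\eta:\Aut(A_k)\to\{\pm1\}$ that is nontrivial on transpositions. This is
possible also for $k=6$, since $\operatorname{Out}(A_6)$ is elementary abelian.
Conjugation maps $P$ to $\Aut(A_k)\wr S_u$, and we define $\delta$ by
\[
 (a_1,\dots,a_u)\pi\longmapsto\eta(a_1)\cdots\eta(a_u).
\]

Let $w\in T_1$ act on a block $\Delta$ as the $3$-cycle $(1\,2\,3)$. Let
\[
 Z=\{B\cup\{1\},\,B\cup\{2\},\,B\cup\{3\}\}\subseteq\Delta,
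\]
where $B$ is a $(j-1)$-subset of $\{4,\dots,k\}$. The stabilizer $P_Z$ preserves
$\Delta$, so it normalizes $T_1$. It also preserves $\{1,2,3\}$, so it normalizes
$\langle w\rangle$. By Proposition~\ref{prop:cycle}, some $t\in K$ inverts $w$
and preserves all its cycles.

Then $t$ fixes $4,\dots,k$. This is immediate if $j=1$. If $j\ge2$, it holds
because $t$ fixes every choice of $B$ and $1\le j-1<k-3$. So $t$ acts on $T_1$ as
a transposition. It centralizes the other $T_i$, since it moves only points moved
by $w$. Hence $\delta(t)=-1$.
\end{proof}

\section{Refinement of colorings}\label{sec:refinement}

The actions that occur naturally in a rational group satisfy the coloring
conditions with only two colors. We now show that a bounded number of steps up a
chain of block systems provides $m$ colors.

\begin{lemma}\label{lem:refine}
Let $P$ be a transitive group whose nonabelian composition factors have order
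divisible by $6$. Choose a chain \eqref{eq:chain}, let $R\unlhd P$, and put
$R_i=R\cap K_i$. There is an index $j$ with the following properties.
\begin{enumerate}
\item $R_j$ has a normal series of length at most $2m+1$ in which each factor has
prime power order or is one of the groups $R_i/R_{i-1}$.
\item If $p\le5$ and $P$ satisfies \condR{p,2}, then $P^{X_j}$ satisfies
\condR{p,m}.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j_0=0$, and let $j_i$ be the least index above $j_{i-1}$ such that
$R_{j_i}/R_{j_{i-1}}$ does not have prime power order. If this process stops
before $j_m$ is defined, take $j=\ell$. Otherwise take $j=j_m$. Then (1) holds,
and (2) needs proof only in the second case. Write $Y_i=X_{j_i}$ and
$N_i=R_{j_i}$.

Let $\bar g\in P^{Y_m}$ be a $p$-element. Put $q=3$ if $p=2$, and $q=2$
otherwise, and let $Q$ be a Sylow $q$-subgroup of $N_m$. By the Frattini
argument, $\bar g$ lifts to a $p$-element $g\in N_P(Q)$. We claim that no cycle
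of $g$ on $Y_{i-1}$ contains a whole fiber $\Phi$ of $Y_{i-1}\to Y_i$.

Suppose that one does. Then a power of $g$ acts on $\Phi$ as a single cycle, of
$p$-power length. It permutes the orbits of $Q\cap N_i$ on $\Phi$ transitively,
so these orbits are trivial. Thus $J=N_i^\Phi$ is a $q'$-group, and it is
solvable by the hypothesis on composition factors.

The block systems between $Y_{i-1}$ and $Y_i$ give a normal series of $J$. Each
factor is a subdirect product of solvable normal $q'$-subgroups of a primitive
component $L_a$, and $L_a$ contains a full cycle of $p$-power length. If the
factor is nontrivial, then $L_a$ is affine. An affine group of degree $p^b$ has
an element of order $p^b$ only if $b=1$ or $p^b=4$. In these degrees all its
$q'$-subgroups are $p$-groups. Hence $J$ is a $p$-group. But $N_i/N_{i-1}$ embeds
in a direct power of $J$, contrary to the choice of $j_i$. This proves the claim.

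Now take a $\bar g$-invariant coloring of $Y_m$ with the colors $1,\dots,m$. For
each cycle of $\bar g$, say of color $i$, choose one cycle of $g$ on $Y_{i-1}$
lying over it. Let $A\subseteq X$ be the union of the preimages of the chosen
cycles. By the claim, the color of a block $\Delta\in Y_m$ is the least $i$ such
that $A\cap\Delta$ is not a union of blocks of $Y_i$. So $P_A$ preserves the
coloring. Since $g$ is rational in $P_A$, assertion (2) follows.
\end{proof}

\begin{corollary}\label{cor:S}
Let $P$ be a transitive group satisfying \condS, with $|P:P'|=2^r$. Then $P$ has
a normal subgroup $B$ such that $h^*(B)$ is bounded and $P/B\in\T_r$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:refine} with $R=P$, and put $B=K_j$. Each primitive
component has degree less than $n_0$ or lies in $\T_1$, by
Proposition~\ref{prop:primitive}. Hence $h^*(B)$ is bounded.
Proposition~\ref{prop:layers} applies to $P/B$ if this group is nontrivial.
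\end{proof}

\section{The primitive linear case}\label{sec:linear}

To pass from chief factors to permutation actions, we must control primitive
linear groups, and in particular their extraspecial normal subgroups.

\begin{proposition}\label{prop:linear}
Let $p\in\{3,5\}$, and let $L$ be an irreducible primitive linear group on an
$\F_p$-space $U$. Suppose that every element of order $p$ fixing a vector $u\ne0$
is inverted by an element of $L$ that stabilizes the line $\langle u\rangle$.
Then every solvable normal $\{2,3,5\}$-subgroup $R$ of $L$ has bounded $p$-length.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: an element with large commutator space.}
We have $O_p(R)=1$, and the abelian normal subgroups of $L$ are cyclic. Let
$s\in\{2,3,5\}\setminus\{p\}$. By P.~Hall's theorem \cite[III.13.10]{Hu},
$O_s(R)$ has a characteristic subgroup $E_s$ of index at most $2$ that is cyclic
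or is a central product of a cyclic group and an extraspecial group. The quotient
$\bar E_s=E_s/Z(E_s)$ is a symplectic $\F_s$-space. Since $p\nmid s-1$, a
$p$-element of $R$ centralizes $Z(E_s)$. As $C_R(F(R))\le F(R)$, coprime action
shows that the $p$-subgroups of $R$ act faithfully on $\bigoplus_s\bar E_s$.

Suppose that the $p$-length of $R$ is large. Then $R$ has an elementary abelian
$p$-subgroup $A$ of large rank $\rho$. Indeed, otherwise all its $p$-subgroups
would have boundedly many generators \cite[III.12.3]{Hu}, and $R/O_{p',p}(R)$
would have bounded order. The module $\bigoplus_s\bar E_s$ has at least $\rho$
nontrivial irreducible $A$-summands. Averaging over $A$, we find $g\in A$ and $s$
such that
\[
 b:=\dim[\bar E_s,g]\ge\rho/3 .
\]
Write $E=E_s$, $Z=Z(E)$ and $\bar E=\bar E_s$, and let $\dim\bar E=2a$, so that
$2a\ge b$. We derive a contradiction as $b\to\infty$.

\medskip
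\noindent\textbf{Step 2: an operator of small rank.}
Let $U_1$ be an irreducible $E\langle g\rangle$-submodule of $U$, of dimension
$d$. As an $E$-module it is a sum of at most $p$ copies of a faithful irreducible
module. The latter has dimension $fs^a$, where $f$ is the order of $p$ modulo
$|Z|$. In particular, $d\ge fs^a$.

Let $N$ be the group induced on $U_1$ by the elements of $L$ that stabilize $U_1$
and normalize $\langle g\rangle$. The centralizer of $E\langle g\rangle$ in $N$
lies in a field of order at most $p^{pf}$, and $|\Aut(E)|\le|E|^{2a+1}$. Hence
\[
 \log|N|=O(af+a^2)=o(d).
\]

Every nonzero $u\in C_{U_1}(g)$ is an eigenvector of an element of $L$ inverting
$g$. This element stabilizes $U_1$, because $u$ generates $U_1$ as an
$E\langle g\rangle$-module. So $C_{U_1}(g)$ is covered by at most $p|N|$
eigenspaces of such elements. One of them, belonging to $h$ and
$\mu\in\F_p^\times$ say, meets $C_{U_1}(g)$ in a subspace of codimension $o(d)$.
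Consequently the operator
\[
 \Theta=(1+g+\cdots+g^{p-1})(h-\mu)=-\mu+\sum_{j=1}^{2p-1}c_jx_j
\]
has rank $o(d)$ on $U_1$. Here the $c_j$ are scalars, and the $x_j$ are the
elements $g^i$ with $0<i<p$ and $g^ih$ with $0\le i<p$.

\medskip
\noindent\textbf{Step 3: a lower bound for the rank.}
Every eigenspace of $x_j$ in $\bar E$ has codimension at least $b/2$. For
$x_j=g^i$ this holds because $p\nmid s-1$. If $x_j$ inverts $g$ and has an
eigenspace $\Lambda$, then $x_j^g=x_jg^2$, so $g^2$ is trivial on
$\Lambda\cap\Lambda g$. The assertion follows in this case too.

We choose $v_1,\dots,v_{2p-1}\in\bar E$ one after another. We require that the
$4p-2$ vectors $v_j$ and $v_jx_j$ be linearly independent and pairwise
orthogonal, and that each $v_j$ lift to an element $e_j\in E$ of order $s$. The
$s$th power map $\bar E\to Z/Z^s$ is a polynomial of degree at most $2$. Thus, at
each step, the conditions other than independence amount to boundedly many
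equations of degree at most $2$, which are satisfied by $0$. By Warning's theorem
\cite[Theorem~6.11]{LN}, they have at least $s^{2a-O(1)}$ solutions. By the
preceding paragraph, at most $s^{2a-b/2+O(1)}$ vectors violate independence. So
the choice is possible when $b$ is large.

The elements $e_j$ and $e_j'=e_j^{x_j}$ generate an elementary abelian group of
rank $4p-2$ that meets $Z$ trivially. The Brauer character of $E$ on $U_1$
vanishes outside $Z$, so $U_1$ is a free module for this group. Let
$\Pi=\prod_j(1-e_j')$. If $u\in U_1$ is fixed by all the $e_j$, then $ux_j$ is
fixed by $e_j'$, and therefore
\[
 u\Theta\Pi=-\mu\,u\Pi .
\]
On the space of such vectors, $\Pi$ has rank
$d(s-1)^{2p-1}/s^{4p-2}\ge5^{-18}d$. This contradicts Step~2.
\end{proof}

\section{The common kernel}\label{sec:kernel}

Actions satisfying \condS\ arise from the following consequence of Clifford
theory.

\begin{lemma}\label{lem:clifford}
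Let $H$ be rational, and let $N=N_1\times\cdots\times N_t\unlhd H$, where $H$
permutes the factors. Suppose that for each $A\subseteq\{1,\dots,t\}$ there is
$\theta\in\Irr(N)$ that extends to $H_A$ and satisfies
\[
 N_i\le\ker\theta\iff i\notin A .
\]
Then the group induced by $H$ on $\{1,\dots,t\}$ satisfies \condS.
\end{lemma}

\begin{proof}
The inertia group of $\theta$ is $H_A$. Let $\sigma$ be a Galois automorphism.
Since $H$ is rational, $\theta^\sigma$ is conjugate to $\theta$. A conjugating
element lies in $H_A$, so $\theta^\sigma=\theta$. By the Clifford correspondence,
$\sigma$ fixes every character in $\Irr(H_A\mid\theta)$.

Let $\chi$ extend $\theta$, and let $\psi\in\Irr(H_A/N)$. Then
$\chi\psi=(\chi\psi)^\sigma=\chi\psi^\sigma$, so $\psi^\sigma=\psi$ by
Gallagher's theorem \cite[Corollary~6.17]{Is}. Hence $H_A/N$ is rational.
\end{proof}

\begin{proposition}\label{prop:kernel}
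Let $G$ be rational, and let $D$ be the intersection of the kernels of all
transitive actions of $G$ in which the induced group satisfies \condS. Then
$h^*(D)$ is bounded.
\end{proposition}

\begin{proof}
Let $R$ be the solvable radical of $D$.

\medskip
\noindent\textbf{Step 1: reduction to the solvable radical.}
Every nonabelian simple group $S$ allowed by (C1) has a nonprincipal irreducible
character that extends to $\Aut(S)$. For $A_k$ with $k\ne6$, take the natural
character of degree $k-1$. For $A_6\cong\mathrm{PSL}_2(9)$ and the groups in
$\mathcal E$, take the Steinberg character \cite{Sc}. The tensor power of this
character over a set $A$ extends to $\Aut(S)\wr\Sym(A)$.

By Lemma~\ref{lem:clifford}, the group $D$ therefore normalizes each simple
factor of each nonabelian chief factor of $G$. Hence $D/R$ embeds in the direct
product of the automorphism groups of the simple factors of its socle. Their
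outer automorphism groups have derived length at most $2$, so $h^*(D/R)\le3$.

The group $R$ is a $\{2,3,5\}$-group. Its Fitting height is thus bounded in terms
of its $3$-length and its $5$-length. Fix $p\in\{3,5\}$. By Gasch\"utz's theorem
on the Fitting subgroup, applied to $G/O_{p'}(R)$, the intersection of the
centralizers in $R$ of the complemented $p$-chief factors of $G$ is
$p$-nilpotent. It therefore suffices to bound the $p$-length of $R/C_R(V)$ for
each such factor $V$.

\medskip
\noindent\textbf{Step 2: the action on a system of imprimitivity.}
Put $H=G/C_G(V)$. Then $V\rtimes H$ is a quotient of $G$, so it is rational.
Regard $V^*=\Irr(V)$ as an irreducible $\F_pH$-module. We claim that
\begin{equation}\label{eq:line}
 \text{an element of $H$ fixing $0\ne\lambda\in V^*$ is rational in the
 stabilizer of $\langle\lambda\rangle$.}
\end{equation}
Indeed, the irreducible characters of $V\rtimes H$ over $\lambda$ are induced
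from the characters $\lambda\psi$ of $V\rtimes H_\lambda$, with
$\psi\in\Irr(H_\lambda)$. Let $e$ be prime to $|G|$, and let $\sigma$ raise the
roots of unity of order dividing $|G|$ to the power $e$. By rationality,
$(\lambda\psi)^\sigma=(\lambda\psi)^h$ for some $h\in H$ sending $\lambda$ to
$e\lambda$. The elements sending $\lambda$ to $e\lambda$ form one coset of
$H_\lambda$, so the same $h$ serves for all $\psi$. Thus $g^e$ and $hgh^{-1}$ are
conjugate in $H_\lambda$ for each $g\in H_\lambda$, which proves \eqref{eq:line}.

Write $V^*=U_1\oplus\cdots\oplus U_n$, where $H$ permutes the nonzero summands
and $n$ is as large as possible. The stabilizer of $U_i$ acts irreducibly and
primitively on $U_i$. By \eqref{eq:line}, the induced linear group satisfies the
hypothesis of Proposition~\ref{prop:linear}. Hence the subgroup of $R/C_R(V)$
stabilizing every $U_i$ has bounded $p$-length.

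Let $P$ be the transitive group induced on the set $X$ of summands, and let
$\bar R$ be the image of $R$ in $P$. It remains to bound the $p$-length of
$\bar R$. A $p$-element of $H$ stabilizing a nonempty set $A\subseteq X$ has a
nonzero fixed vector in the sum over each of its cycles. So it fixes a vector
with support exactly $A$. By \eqref{eq:line}, the group $P$ satisfies
\condR{p,2}.

Apply Lemma~\ref{lem:refine} to $P$ and $\bar R$. If $\bar R_i/\bar R_{i-1}$ is
nontrivial, then $L_i$ is affine. Either its degree is less than $n_0$, or it has
abelian Sylow $p$-subgroups by Lemmas~\ref{lem:approx} and~\ref{lem:affine}.
Hence $\bar R_j$ has bounded $p$-length. Replacing $P$ by $P^{X_j}$, we may assume
that $P$ satisfies \condR{p,m}.

\medskip
\noindent\textbf{Step 3: the remaining chief factors.}
Consider a $p$-chief factor of $P$ below $\bar R$. Up to isomorphism it occurs in
some $\bar R_i/\bar R_{i-1}$. Then $L_i$ has a solvable normal subgroup of order
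divisible by $p$. So $L_i$ is affine, and it is $p$-solvable by
Lemma~\ref{lem:affine}. Proposition~\ref{prop:homology} applies to $P^{X_{i-1}}$
and $K=K_i/K_{i-1}$, and our chief factor is a composition factor of the
resulting module $W$.

Let $H_1\le\GL(W)$ be the image of $P$. It is a quotient of $G$, so it is
rational. Let $J\unlhd H_1$ be generated by the homologies of determinant $2$
induced by $K$. This is a $p'$-group, so $W=W_1\oplus\cdots\oplus W_t$ with
irreducible $J$-modules $W_a$. Each homology acts nontrivially on exactly one
$W_a$, and the roots span $W$. It follows that $J=J_1\times\cdots\times J_t$,
where $J_a$ is generated by the homologies with a root in $W_a$, and that $H_1$
permutes the $J_a$ and the $W_a=[W,J_a]$.

For $A\subseteq\{1,\dots,t\}$, the determinant on $\bigoplus_{a\in A}W_a$ is a
linear character of $(H_1)_A$, once we embed $\F_p^\times$ in $\mathbb C^\times$.
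It is nontrivial on $J_a$ exactly when $a\in A$. By Lemma~\ref{lem:clifford} and
the definition of $D$, the group $D$ stabilizes every $W_a$.

The group $J_a$ is irreducible and contains a homology, so it is absolutely
irreducible. Being a $p'$-group, it lifts to an irreducible complex reflection
group of rank $\dim W_a$. By the Shephard--Todd classification \cite{ST}, such a
group of rank greater than $8$ involves $S_9$. Hence $\dim W_a\le8$, and $\bar R$
induces a group of bounded $p$-length on $W$.

The intersection of the centralizers in $\bar R$ of the $p$-chief factors of $P$
below $\bar R$ is $O_{p',p}(\bar R)$. Therefore $\bar R$ has bounded $p$-length,
as required.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ run over the transitive $G$-sets for which $G^X$ satisfies \condS. Let
$B_X\unlhd G$ be the preimage of the subgroup given by Corollary~\ref{cor:S}, and
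put $B=\bigcap_XB_X$. The abelianization of $G^X$ has order at most $2^r$, so
$G/B_X\in\T_r$. By Lemma~\ref{lem:subdirect}, we have $G/B\in\T_r$, and
$h^*(B/D)$ is bounded. Proposition~\ref{prop:kernel} now gives an absolute
constant $c$ with $h^*(B)\le c$. Thus $B\le F_c^*(G)$, and $G/F_c^*(G)\in\T_r$.
\end{proof}

For Theorem~\ref{thm:burnside} we use Zelmanov's solution of the restricted
Burnside problem \cite{Z1,Z2}, together with the following theorem of Shumyatsky
\cite[Theorem~4.4]{Sh}. Let a group $M$ of odd order admit an involutory
automorphism $t$. If all elements of $C_M(t)$ and all commutators $[x,t]$ have
order dividing $f$, then the exponent of $M$ is bounded in terms of $f$.

\begin{lemma}\label{lem:exponent}
Let $G$ be rational, let $p$ be odd, and let $N$ be a normal $p$-subgroup of
index $e$. Then the exponent of $N$ is bounded in terms of $p$ and $e$.
\end{lemma}

\begin{proof}
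Put $\kappa=(1+p)^e$. If $x\in N$ and $x^g=x^{1+p}$, then $g^e\in N$ conjugates
$x$ to $x^\kappa$. Let $T$ be a Sylow $2$-subgroup of $G$, so that $|T|\le e$. A
real element whose centralizer has odd index is its own inverse. Hence
$C_N(T)=1$.

We bound the exponent of $M=C_N(S)$ for $S\le T$ by induction on $|T:S|$. For
$S<T$, choose $S_1=\langle S,t\rangle\le T$ with $|S_1:S|=2$. By induction,
$C_M(t)=C_N(S_1)$ has exponent $f$ bounded in terms of $p$ and $e$.

Let $x\in M$ be inverted by $t$. The set $\{h\in N:x^h=x^\kappa\}$ has odd
cardinality and is invariant under $S_1$. It therefore contains some
$h\in C_N(S_1)$. As $h^f=1$, the order of $x$ divides $\kappa^f-1$. All
commutators $[y,t]$ with $y\in M$ are inverted by $t$, so Shumyatsky's theorem
bounds the exponent of $M$. The case $S=1$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:burnside}]
Let $G$ be an infinite finitely generated rational profinite group. By
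Theorem~\ref{thm:main}, there is a common bound $h$ for the heights of its finite
quotients. Form a descending series by applying four operators in cyclic order:
the intersection of all open normal subgroups with nonabelian simple quotient,
$O^2$, $O^3$ and $O^5$. These operators commute with passage to quotients. By
(C1), the series reaches $1$ within $4h$ steps.

Consider the first infinite factor, and factor out everything below it. We may
then assume that $G$ has an open normal subgroup $N$, of index $e$ say, which is a
pro-$p$ group or a Cartesian product of nonabelian simple groups. The group $N$ is
infinite and finitely generated.

If $N$ is a pro-$p$ group with $p$ odd, then it has finite exponent by
Lemma~\ref{lem:exponent}. By Zelmanov's theorem it is finite, a contradiction.

Suppose that $N$ is a product of simple groups. Each isomorphism type occurs
finitely often, so by (C1) there are factors $A_k$ with arbitrarily large $k$.
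Choose $u$ with $2^u>e$, and factors $A_{k_1},\dots,A_{k_u}$ with $k_1$ large and
$k_{i+1}>2k_i$. Choose primes $\ell_i$ with $k_i/2<\ell_i\le k_i-3$. Let
$x_i\in A_{k_i}$ have cycle type $(\ell_i,k_i-\ell_i)$ or
$(\ell_i,k_i-\ell_i-1,1)$, whichever has odd parts, and let $d_i$ be the product
of these parts.

The parts are distinct, so for $j$ prime to $d_i$ the element $x_i^j$ is conjugate
to $x_i$ in $A_{k_i}$ exactly when the Jacobi symbol $(j/d_i)$ equals $1$. The
prime $\ell_i$ divides $d_i$ exactly once and divides none of
$d_1,\dots,d_{i-1}$, so these symbols are independent. Hence the generators of
$\langle x_1\cdots x_u\rangle$ meet at least $2^u$ classes of $N$. But they are
conjugate in $G$, and a class of $G$ contained in $N$ splits into at most $e$
classes of $N$. This is again a contradiction, so $N$ is a pro-$2$ group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:burnside}]
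The groups in question form a class closed under quotients. The exponent and the
derived length of a Sylow $2$-subgroup of $A_k$ tend to infinity with $k$. So by
(C1) their composition factors have order bounded in terms of $e$. If $H$ is in
the class and $N$ is a minimal normal subgroup, then $|N|$ is therefore bounded in
terms of $e$ and $|H/N|$.

If the class were infinite, K\"onig's lemma would give an infinite $d$-generator
rational profinite group $G$ whose Sylow $2$-subgroups have finite exponent or
are solvable. By Theorem~\ref{thm:burnside}, an open subgroup of $G$ has an
infinite finitely generated pro-$2$ quotient. By Zelmanov's theorem this quotient
has infinite exponent, so it is solvable.

The first infinite factor of its derived series shows that some open normal
subgroup $U$ of $G$ maps onto $\Z_2$. Let $x\in U$ have nonzero image, and let
$j\in\widehat\Z^\times$ have $2$-adic component $3$. By rationality and
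compactness, $x^g=x^j$ for some $g\in G$. Since $g^{|G:U|}\in U$, we obtain
$3^{|G:U|}=1$ in $\Z_2$, which is false.
\end{proof}

\end{document}
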